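\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{A simple proof of the refined Conway-Gordon theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2009, Nikkuni lifted the Conway-Gordon congruences for spatial complete graphs on $6$ and $7$ vertices to integral identities between second coefficients of Conway polynomials and squares of linking numbers. His proof depends on Simon invariants and on a classification of spatial embeddings up to spatial graph-homology. We prove both identities from the skein relation. The identity for $6$ vertices is checked on one crossing change and one embedding, and the identity for $7$ vertices follows by averaging. As an application, the same average gives the Morishita-Nikkuni formula for any number of vertices.
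\end{abstract}

\maketitle

\section{Introduction}

All maps in this paper are piecewise linear. A {\it spatial embedding} of a finite graph $G$ is an embedding $f:G\to{\mathbb R}^{3}$. A {\it $k$-cycle} is a subgraph which is homeomorphic to a circle and has $k$ edges. We write $\Gamma_{k}(G)$ for the set of $k$-cycles of $G$, and $\Gamma_{k,l}(G)$ for the set of unions of a $k$-cycle and an $l$-cycle disjoint from it. The complete graph on the vertices $1,2,\ldots,n$ is denoted by $K_{n}$, and its cycle running through $i_{1},i_{2},\ldots,i_{k}$ in this order by $[i_{1}i_{2}\cdots i_{k}]$. Finally, $\lk$ is the linking number and $a_{2}$ is the coefficient of $z^{2}$ in the Conway polynomial of a knot. Neither $\lk^{2}$ nor $a_{2}$ depends on orientations.

Conway and Gordon \cite{CG83} proved that the linking numbers of the ten $2$-component links in a spatial $K_{6}$ have an odd sum, and so do the Arf invariants of the Hamiltonian knots in a spatial $K_{7}$. Since $a_{2}$ reduces to the Arf invariant modulo two \cite{Kauffman83}, these statements are the modulo two reductions of the following theorems.

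\begin{Theorem}\label{K6} {\rm (Nikkuni \cite[Theorem 1.3]{Nikkuni09})}
Every spatial embedding $f$ of $K_{6}$ satisfies
\[
2\sum_{\gamma\in \Gamma_{6}(K_{6})}a_{2}(f(\gamma))
-2\sum_{\gamma\in \Gamma_{5}(K_{6})}a_{2}(f(\gamma))
=\sum_{\lambda\in \Gamma_{3,3}(K_{6})}\lk(f(\lambda))^{2}-1.
\]
\end{Theorem}

\begin{Theorem}\label{K7} {\rm (Nikkuni \cite[Theorem 1.4]{Nikkuni09})}
Every spatial embedding $f$ of $K_{7}$ satisfies
\begin{align*}
&7\sum_{\gamma\in \Gamma_{7}(K_{7})}a_{2}(f(\gamma))
-6\sum_{\gamma\in \Gamma_{6}(K_{7})}a_{2}(f(\gamma))
-2\sum_{\gamma\in \Gamma_{5}(K_{7})}a_{2}(f(\gamma))\\
&\qquad=2\sum_{\lambda\in \Gamma_{4,3}(K_{7})}\lk(f(\lambda))^{2}-21.
\end{align*}
\end{Theorem}

The proof of Theorem \ref{K6} in \cite{Nikkuni09} has three ingredients. The first is the Motohashi-Taniyama formula \cite{MT97}, which relates $a_{2}$ to the Simon invariant of a spatial $K_{5}$ or $K_{3,3}$. The second is a normal form with ten integer parameters for a spatial $K_{6}$ up to spatial graph-homology \cite{S96}, \cite{N00}. The third is a computation of sixteen Simon invariants and ten linking numbers in this normal form, followed by an identity between their squares. The later extensions in \cite{NT11} and \cite{MN19} take Theorem \ref{K6} as an input, and the short proof in \cite{Nikkuni25} concerns a formula for linking numbers alone. We know of no other proof of Theorem \ref{K6}, although we have not consulted the Japanese textbook \cite{Nikkuni22}.

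Our first purpose is to prove Theorems \ref{K6} and \ref{K7} with none of these three ingredients. Under a crossing change in a spatial $K_{6}$, the contributions of the $5$-cycles cancel against those of the $6$-cycles, leaving at most four knots and two links. These balance each other by bilinearity. It then remains to look at one embedding, in which all knots are trivial.

The plan of checking a crossing change and an example is that of Conway and Gordon \cite{CG83}, who worked modulo two. For a crossing of an edge with itself or with an adjacent edge, our cancellation is an instance of Taniyama's method of balanced weights \cite{Taniyama94}. The additional point here is the treatment of a crossing of disjoint edges over the integers. The idea of passing from $K_{6}$ to $K_{7}$ through subdivisions of $K_{6}$ is Nikkuni's \cite{Nikkuni09}; we shorten that step by replacing his two rounds of summation with one average.

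Our second purpose is to show that this average also gives the following generalization. Its original proof uses induction on $n$ and an additional formula of O'Donnol for $K_{3,3,1}$, neither of which is needed here.

\begin{Theorem}\label{Kn} {\rm (Morishita-Nikkuni \cite{MN19})}
For $n\ge 6$, every spatial embedding $f$ of $K_{n}$ satisfies
\begin{align*}
&\sum_{\gamma\in \Gamma_{n}(K_{n})}a_{2}(f(\gamma))
-(n-5)!\sum_{\gamma\in \Gamma_{5}(K_{n})}a_{2}(f(\gamma))\\
&\qquad=\frac{(n-5)!}{2}\bigg\{\sum_{\lambda\in \Gamma_{3,3}(K_{n})}\lk(f(\lambda))^{2}-\binom{n-1}{5}\bigg\}.
\end{align*}
\end{Theorem}

Section 2 describes the effect of a crossing change. Theorems \ref{K6} and \ref{K7} are proved in Section 3, and Theorem \ref{Kn} in Section 4.

\section{Crossing changes and linking numbers}

Recall that the linking number is half the sum of the signs of the crossings between the two components in a diagram. Apart from this, we use only the following standard facts.

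\begin{Proposition}\label{standard}
{\rm (1)} Any two spatial embeddings of a finite graph are related by a finite sequence of ambient isotopies and crossing changes {\rm (}by general position; see \cite{CG83}{\rm )}.

\noindent
{\rm (2) (Skein relation \cite{Kauffman83})} Let $J_{+}$ and $J_{-}$ be oriented knots whose diagrams differ only at one crossing, which is positive in $J_{+}$. Let $L$ be the $2$-component link obtained by the oriented smoothing of this crossing. Then $a_{2}(J_{+})-a_{2}(J_{-})=\lk(L)$.

\noindent
{\rm (3)} A knot on which the height function has only one local maximum is trivial, and hence has $a_{2}=0$.
\end{Proposition}

Let $f_{+}$ and $f_{-}$ be spatial embeddings of $K_{6}$ whose diagrams differ only at a crossing $x$. Let $e$ and $e'$ be the edges which cross at $x$; they may coincide. For a cycle $\gamma$ and for $\lambda\in\Gamma_{3,3}(K_{6})$, put
\[
\Delta(\gamma)=a_{2}(f_{+}(\gamma))-a_{2}(f_{-}(\gamma)),\qquad
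\Delta(\lambda)=\lk(f_{+}(\lambda))^{2}-\lk(f_{-}(\lambda))^{2}.
\]
Clearly $\Delta(\gamma)=0$ unless $\gamma$ contains both $e$ and $e'$, and $\Delta(\lambda)=0$ unless $e$ and $e'$ lie in different components of $\lambda$.

If we turn $x$ into a vertex of degree four, the two diagrams become the same diagram of a graph $G$. We regard oriented paths and cycles of $K_{6}$ as walks in $G$, and walks as $1$-chains. Orient the edges of $G$, and for edges $s,t$ let $\langle s,t\rangle$ be half the sum of the signs of the crossings between $s$ and $t$. This extends to a symmetric bilinear form $\langle\ ,\ \rangle$ on the $1$-chains of $G$. Note that $x$ is no longer a crossing, so it does not contribute to the form.

Let $\gamma$ be an oriented cycle containing $e$ and $e'$, and let $\varepsilon$ be the sign of $x$ in $f_{+}(\gamma)$. The two passages through $x$ cut $\gamma$ into closed walks $\gamma'$ and $\gamma''$, which are the components of the smoothed link. Proposition \ref{standard} (2) therefore gives
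\begin{equation}\label{knot}
\Delta(\gamma)=\varepsilon\langle\gamma',\gamma''\rangle.
\end{equation}
Next let $\lambda=\delta\cup\delta'$ with $e\subset\delta$ and $e'\subset\delta'$, oriented so that $x$ is positive in $f_{+}(\lambda)$. Then $\lk(f_{\pm}(\lambda))=\langle\delta,\delta'\rangle\pm\frac{1}{2}$, and hence
\begin{equation}\label{link}
\Delta(\lambda)=2\langle\delta,\delta'\rangle.
\end{equation}

The following lemma disposes of almost all cycles.

\begin{Lemma}\label{cancel}
Let $R$ be a path in $K_{6}$ which has at most three edges and contains $e$ and $e'$. Then
\[
\sum_{\substack{\gamma\in\Gamma_{6}(K_{6})\\ \gamma\supset R}}\Delta(\gamma)
=\sum_{\substack{\gamma\in\Gamma_{5}(K_{6})\\ \gamma\supset R}}\Delta(\gamma).
\]
\end{Lemma}

\begin{proof}
Orient $R$, say from $u$ to $v$. Let $W$ be the set of vertices of $K_{6}$ not on $R$, and put $m=|W|\ge 2$. The $6$-cycles (resp. $5$-cycles) containing $R$ are the cycles $R+P$, where $P$ is a path from $v$ to $u$ with $m$ (resp. $m-1$) interior vertices, all in $W$. If $C$ is the part of $R$ between its two passages through $x$, then (\ref{knot}) reads
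\[
\Delta(R+P)=\varepsilon\langle C,R-C\rangle+\varepsilon\langle C,P\rangle,
\]
where $\varepsilon$ and $C$ do not depend on $P$. So it suffices to show that the two families of paths $P$ have the same size and the same sum as $1$-chains.

Each family has $m!$ members. In either family, every $w\in W$ is the first interior vertex of $(m-1)!$ paths and the last interior vertex of $(m-1)!$ paths. An edge with both ends in $W$ is traversed equally often in the two directions, as one sees by exchanging its ends. Hence both sums equal $(m-1)!\sum_{w\in W}(\overrightarrow{vw}+\overrightarrow{wu})$.
\end{proof}

\section{Proofs of Theorems \ref{K6} and \ref{K7}}

We first show that the difference of the two sides of Theorem \ref{K6} is unaffected by a crossing change.

\begin{Lemma}\label{invariance}
In the notation of Section $2$,
\[
2\sum_{\gamma\in\Gamma_{6}(K_{6})}\Delta(\gamma)-2\sum_{\gamma\in\Gamma_{5}(K_{6})}\Delta(\gamma)
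=\sum_{\lambda\in\Gamma_{3,3}(K_{6})}\Delta(\lambda).
\]
\end{Lemma}

\begin{proof}
If $e$ and $e'$ are equal or adjacent, then every $\Delta(\lambda)$ is zero, and the left side vanishes by Lemma \ref{cancel} with $R=e\cup e'$.

Suppose that $e$ and $e'$ are disjoint. Label the vertices so that $e=\overrightarrow{12}$ and $e'=\overrightarrow{34}$, and so that $x$ is positive in $f_{+}$ for these orientations. Every $5$-cycle through $e$ and $e'$ contains exactly one of the paths $1234$, $1243$, $2134$, $2143$. So does every $6$-cycle through $e$ and $e'$, except for
\[
[125346],\quad [126345],\quad [125436],\quad [126435],
\]
which contain none of them. By Lemma \ref{cancel}, only these four cycles remain on the left side. On the right side only $[125]\cup[346]$ and $[126]\cup[345]$ contribute.

For $1\le i\le 4$, let $p_{i}$ be the walk $x\to i\to 5$ and $q_{i}$ the walk $x\to i\to 6$ in $G$. By (\ref{knot}) and (\ref{link}),
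\begin{align*}
\Delta([125346])&=\langle p_{2}-p_{3},\,q_{4}-q_{1}\rangle,\\
\Delta([125436])&=-\langle p_{2}-p_{4},\,q_{3}-q_{1}\rangle,\\
\Delta([125]\cup[346])&=2\langle p_{2}-p_{1},\,q_{4}-q_{3}\rangle.
\end{align*}
The sign in the second line arises because that cycle traverses $e'$ backwards. The other three terms are obtained by exchanging $5$ and $6$, that is, $p$ and $q$. Thus, putting $s_{ij}=\langle p_{i},q_{j}\rangle+\langle q_{i},p_{j}\rangle$, we obtain
\begin{align*}
\Delta([125346])+\Delta([126345])&=s_{24}-s_{21}-s_{34}+s_{31},\\
\Delta([125436])+\Delta([126435])&=-s_{23}+s_{21}+s_{43}-s_{41},\\
\Delta([125]\cup[346])+\Delta([126]\cup[345])&=2(s_{24}-s_{23}-s_{14}+s_{13}).
\end{align*}
Since $s_{ij}=s_{ji}$, the third line is twice the sum of the first two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{K6}]
By Lemma \ref{invariance} and Proposition \ref{standard} (1), it is enough to verify the formula for one embedding. In a horizontal plane $H$, put the vertices $1,2,3$ at the corners of a triangle and the vertex $4$ inside it. Put $5$ above $H$ and $6$ below $H$. Join $5$ to $6$ by two segments meeting at a point $y\in H$ outside the triangle, and make all other edges straight.

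Every cycle is a union of two arcs on each of which the height is weakly monotone: cut it at a highest and a lowest point. After a slight tilting of its horizontal edges it has only one local maximum. Hence $a_{2}=0$ for all cycles, by Proposition \ref{standard} (3).

Consider two disjoint $3$-cycles. If one contains $5$ and the other contains $6$, then they lie in opposite closed half-spaces and have linking number $0$. Otherwise one is $[56i]$ with $1\le i\le 4$, and the other bounds a triangular disk in $H$. The cycle $[56i]$ passes through $H$ exactly at $y$ and $i$. The disk misses $y$, and it contains $i$ only for $i=4$. So one of the ten linking numbers is $\pm1$ and the others are $0$. Both sides of the formula are therefore zero.
\end{proof}

Now let $f$ be a spatial embedding of $K_{n}$, where $n\ge 6$. Let $M_{k}$ be the mean of $a_{2}(f(\gamma))$ over $\gamma\in\Gamma_{k}(K_{n})$, and $N_{k}$ the mean of $\lk(f(\lambda))^{2}$ over $\lambda\in\Gamma_{k,3}(K_{n})$.

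\begin{Lemma}\label{average}
For $0\le j\le n-6$,
\[
48(M_{6+j}-M_{5+j})+72M_{6}-96M_{5}=4N_{3+j}+6N_{3}-1.
\]
\end{Lemma}

\begin{proof}
Choose a subgraph $F$ of $K_{n}$ which is a $K_{6}$ with $j$ extra vertices inserted in one edge. In $K_{6}$, a given edge lies in $24$ of the sixty $6$-cycles, in $24$ of the seventy-two $5$-cycles, and in $4$ of the ten pairs of disjoint $3$-cycles. These are the cycles and pairs which gain $j$ edges in $F$. Apply Theorem \ref{K6} to $f\circ\sigma|_{F}$, and average over all permutations $\sigma$ of the vertices of $K_{n}$. Since the permutations act transitively on each $\Gamma_{k}(K_{n})$ and each $\Gamma_{k,3}(K_{n})$, the result is
\[
2(24M_{6+j}+36M_{6})-2(24M_{5+j}+48M_{5})=4N_{3+j}+6N_{3}-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{K7}]
The cases $j=0$ and $j=1$ of Lemma \ref{average} are
\begin{align}
120M_{6}-144M_{5}&=10N_{3}-1,\label{j0}\\
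48M_{7}+24M_{6}-96M_{5}&=4N_{4}+6N_{3}-1.\notag
\end{align}
Eliminating $N_{3}$ gives
\[
120M_{7}-120M_{6}-24M_{5}=10N_{4}-1.
\]
The sets $\Gamma_{7}(K_{7})$, $\Gamma_{6}(K_{7})$, $\Gamma_{5}(K_{7})$ and $\Gamma_{4,3}(K_{7})$ have $360$, $420$, $252$ and $105$ elements, respectively. So the last equation, multiplied by $21$, is the required formula.
\end{proof}

\begin{Remark}
The two formulas of \cite[Corollary 1.5]{Nikkuni09} follow as well. For $n=7$, the first is twice Theorem \ref{K7} minus $7$ times (\ref{j0}), and the second is Theorem \ref{K7} plus $21$ times (\ref{j0}).
\end{Remark}

\section{Application to larger complete graphs}

We keep the notation of Lemma \ref{average}. To prove Theorem \ref{Kn} we need one more relation. It is known from \cite{MN21}, \cite{Nikkuni25}. The proof below adapts the second moment computation used for random polygons in \cite{ABDKS07}, \cite{FK16}.

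\begin{Lemma}\label{linear}
For $3\le k\le n-3$, we have $N_{k}=kN_{3}/3$.
\end{Lemma}

\begin{proof}
Fix a diagram of $f$ and an oriented $3$-cycle $T$. For distinct vertices $u,v$ not on $T$, let $c(u,v)$ be half the sum of the signs of the crossings between $T$ and $\overrightarrow{uv}$, so that $c(v,u)=-c(u,v)$. Choose a sequence $v_{1},\ldots,v_{k}$ of distinct vertices not on $T$ uniformly at random, and put $v_{k+1}=v_{1}$. The linking number of $f(T)$ and $f([v_{1}\cdots v_{k}])$ is $\sum_{i=1}^{k}c(v_{i},v_{i+1})$.

Expand the square of this sum. A product coming from two disjoint edges has mean zero, since exchanging the ends of one of them reverses its sign. The $k$ squares have a common mean $\alpha$, and the $2k$ products coming from adjacent edges have a common mean $\beta$. Neither $\alpha$ nor $\beta$ depends on $k$. The mean of the squared linking number is thus $k(\alpha+2\beta)$. Averaging over $T$, we see that $N_{k}/k$ is independent of $k$.
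\end{proof}

\begin{proof}[Proof of Theorem \ref{Kn}]
Subtract the case $j=0$ from the general case of Lemma \ref{average}, and use Lemma \ref{linear} and (\ref{j0}). This gives
\[
M_{6+j}-M_{5+j}=M_{6}-M_{5}+\frac{j}{36}N_{3}
=\frac{1}{5}M_{5}+\frac{j+3}{36}N_{3}-\frac{1}{120}.
\]
Summing over $0\le j\le n-6$, we obtain
\[
M_{n}-\frac{n}{5}M_{5}=\frac{n(n-5)}{72}N_{3}-\frac{n-5}{120}.
\]
Since
\[
|\Gamma_{n}(K_{n})|=\frac{(n-1)!}{2},\quad
|\Gamma_{5}(K_{n})|=\frac{n!}{10\,(n-5)!},\quad
|\Gamma_{3,3}(K_{n})|=\frac{n!}{72\,(n-6)!},
\]
multiplication by $(n-1)!/2$ yields the theorem.
\end{proof}

\end{document}
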